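# Large deviations for mean-field particle systems in a fast environment, without irreducibility, positivity or Lipschitz assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasodharan and Sundaresan proved a joint large deviation principle (LDP) for the empirical measure of a finite-state mean-field particle system and the occupation measure of a fully coupled fast environment. They assume irreducible transition graphs, rates bounded away from zero, and Lipschitz particle rates. We replace these assumptions by one mild condition on how the rates vanish. The rate function is the usual action, restricted to paths that satisfy a combinatorial accessibility condition. The LDP also includes all empirical fluxes, and it extends to networks in which several particles and the environment jump simultaneously. The two thresholds in our hypotheses are sharp.

## 1. Introduction

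In the **basic model** there are $N$ particles with states in a finite set $\mathcal X$ and empirical measure $\mu_N$, and an environment $Y_N$ with values in a finite set $\mathcal Y$. A particle jumps from $x$ to $x'$ at rate $\lambda_{x,x'}(\mu_N,Y_N)$. The environment jumps from $y$ to $y'$ at rate $N\gamma_{y,y'}(\mu_N)$. Let $\theta_N(t)(y)$ be the time that the environment spends in $y$ up to time $t$.

### Previous results

The main theorem of Yasodharan and Sundaresan [1] is an LDP for $(\mu_N,\theta_N)$ under four assumptions:

- **(A1)** The particle graph is irreducible.
- **(A2)** On each edge, and for every $y$, the rate $\lambda_{x,x'}(\cdot,y)$ is Lipschitz and bounded away from zero.
- **(B1)** The environment graph is irreducible.
- **(B2)** On each edge, $\gamma_{y,y'}$ is continuous and bounded away from zero.

Both motivating examples in the appendix of [1] violate (A2).

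Li and Lin [2] prove a similar joint LDP for chemical kinetics. Their slow rates are Lipschitz and positive in the interior, and their switching rates are bounded away from zero. Kraaij and Schlottke [3] give a Hamilton–Jacobi framework for the slow component, including particle fluxes, when the fast process is ergodic on a compact space. Popovic [4] treats multiscale reaction networks subject to a comparison principle.

Vanishing rates are better understood when there is no environment. Dupuis, Ramanan and Wu [5] allow simultaneous jumps under an ergodicity condition. Agazzi, Dembo and Eckmann [6] treat mass-action networks that can leave the boundary. Patterson and Renger [7] treat monotone $C^1$ rates when the initial law has a continuous rate function. Agazzi, Andreis, Patterson and Renger [8] allow Lipschitz rates that vanish like $\exp(-\mathrm{dist}^{-\alpha})$ with $\alpha<1$, under escape and monotonicity hypotheses. For a single reducible Markov chain, an ordering constraint is known to enter the rate function; see Daures [9] and the references there.

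### What is new

1. **Theorem 1** gives the LDP for the basic model without (A1), (A2), (B1) or (B2), jointly with all slow and fast fluxes. The rates need only be *tame*. Examples are strictly positive continuous functions, the zero function, nonnegative continuous concave functions, and sums and products of these.
2. **Corollary 2** gives the exact conclusion of [1] under much weaker hypotheses.
3. **Theorem 3** allows simultaneous jumps of particles and environment. It covers every mass-action network that conserves the number of particles, with no ergodicity or escape hypothesis.
4. **Theorem 4** treats arbitrary nonnegative Hölder rates, with any zero set, after a polynomially small perturbation.

To my knowledge, no earlier LDP for these systems allows the communication structure of the fast chain to depend on the slow variable. The absence of an escape hypothesis in Theorem 3 appears to be new even without an environment. We work on the simplex throughout, so we do not recover the results of [2–4, 6–8] on other state spaces.

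The proof uses three known ideas: the Karp–Miller coverability construction [10], a particle-copying argument from the theory of Petri nets [11], and the counting of Euler circuits, as in [13, Chapter IV]. The exponent range $\alpha<1$ was identified for one time scale in [8].

## 2. Setting and results

Fix $T>0$ and put $d=|\mathcal X|$. Let $\Delta$ be the simplex of probability vectors on $\mathcal X$, and let $\Delta_N=\Delta\cap N^{-1}\mathbb Z^{\mathcal X}$. Write $\mathbb N=\{0,1,\dots\}$ and $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$.

Inequalities and minima of vectors are coordinatewise. The symbol $|\cdot|$ denotes the $\ell^1$ norm, $\|\cdot\|$ the supremum norm on $[0,T]$, and $\mathbf 1_x$ a unit vector. All LDPs have speed $N$ and good rate functions. Path spaces carry the Skorokhod topology.

### 2.1 Networks

A **network** has a finite set $\mathcal R$ of *channels*. A channel $r$ has environment states $r^-,r^+\in\mathcal Y$, possibly equal, and a vector $v_r\in\mathbb Z^{\mathcal X}$ with coordinate sum zero.

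The state of the process is $(n,y)$, where $n=N\mu_N$. When $y=r^-$, channel $r$ fires at rate $Na_r^N(n/N)$ and leads to $(n+v_r,r^+)$. We write $P_{n,y}$ for the law of the process started at $(n,y)$.

The basic model is the network with $a_r^N=a_r$ and two kinds of channel:

- particle jumps, with $r^\pm=y$, $v_r=\mathbf 1_{x'}-\mathbf 1_x$ and $a_r(\xi)=\xi(x)\lambda_{x,x'}(\xi,y)$;
- environment jumps, with $r^-=y$, $r^+=y'$, $v_r=0$ and $a_r=\gamma_{y,y'}$.

A missing edge has rate identically zero.

Let $NW_N(t)(r)$ be the number of firings of $r$ up to time $t$. We study
$$Z_N=(\mu_N,\theta_N,W_N).$$

### 2.2 Hypotheses on the rates

Put $\ell(a)=1+\log^+(1/a)$, with $\ell(0)=\infty$. A continuous function $f:\Delta\to[0,\infty)$ is **tame** if, for some $C<\infty$ and $\alpha\in(0,1)$,
$$\ell(f(\zeta))\le Cs^{-\alpha}\,\ell(f(\xi))\qquad\text{whenever }\xi,\zeta\in\Delta,\quad 0<s\le1,\quad \zeta\ge s\xi. \tag{2.1}$$

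For general networks we use the following hypotheses, for every channel $r$.

- **(H1)** There is a continuous $a_r:\Delta\to[0,\infty)$ with $\max_{\Delta_N}|a_r^N-a_r|\to0$.
- **(H2)** There is an upward closed set $U_r\subset\mathbb N^{\mathcal X}$, independent of $N$, with $U_r+v_r\subset\mathbb N^{\mathcal X}$, such that for $\zeta\in\Delta_N$ we have $a_r^N(\zeta)>0$ if and only if $N\zeta\in U_r$.
- **(H3)** There are $C<\infty$ and $\alpha\in(0,1)$ such that, whenever $a_r^N(\zeta)>0$,
$$\ell(a_r^N(\zeta))\le CN^\alpha,\qquad\text{and}\qquad \ell(a_r^N(\zeta))\le Cs^{-\alpha}\ell(a_r(\xi))\ \text{ if }\xi\in\Delta,\ 0<s\le 1,\ \zeta\ge s\xi .$$

Hypothesis (H2) says that adding particles never disables a channel.

**Lemma 2.1.**

(i) The following functions are tame:

- the zero function and strictly positive continuous functions;
- nonnegative continuous concave functions;
- $\exp(-\xi(x)^{-\alpha})$ for $0<\alpha<1$;
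- nonnegative continuous semialgebraic functions whose zero set is a union of closed faces of $\Delta$.

Sums, products, minima, maxima and positive powers of tame functions are tame.

(ii) Let $f_r$ be tame, and let $j_r\in\mathbb N^{\mathcal X}$ satisfy $j_r+v_r\ge0$. Then (H1)–(H3) hold for
$$a_r^N(n/N)=f_r(n/N)\prod_{x\in\mathcal X}\prod_{i=0}^{j_r(x)-1}\frac{n(x)-i}{N}.$$
This includes mass-action kinetics and the basic model with tame rates.

*Proof.* (i) The first and third items are immediate. Let $\zeta\ge s\xi$. If $f$ is concave and nonnegative, then $f(\zeta)\ge sf(\xi)$.

In the semialgebraic case, $f(\zeta)=0$ implies $sf(\xi)=0$ on the compact set $\{(s,\xi,\zeta)\in[0,1]\times\Delta^2:\zeta\ge s\xi\}$. Łojasiewicz's inequality [15, Corollary 2.6.7] therefore gives $(sf(\xi))^p\le Cf(\zeta)$ on this set, for some $p$.

In both cases (2.1) follows from $\ell(sa)\le(1+\log(1/s))\ell(a)$. For the closure properties, note that $\ell$ is nonincreasing and that, for bounded arguments,
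$$\ell(ab)\asymp\ell(a)+\ell(b),\qquad \ell(a+b)\asymp\ell(a)\wedge\ell(b),\qquad \ell(a^p)\asymp\ell(a).$$

(ii) Hypothesis (H1) holds with the tame function $a_r(\xi)=f_r(\xi)\prod_x\xi(x)^{j_r(x)}$. By (2.1), a tame function that is positive at $\xi$ is positive at every $\zeta$ whose support contains that of $\xi$. This gives (H2).

Where $a_r^N$ is positive, it is comparable to $a_r$, uniformly in $N$. This gives the second inequality in (H3). The first follows by taking $s=1/N$ and $\xi$ uniform on the support of $\zeta$. There are only finitely many such $\xi$, and each has $a_r(\xi)>0$. ∎

### 2.3 The action

Put $Vw=\sum_rw(r)v_r$. A **circulation** is a vector $w\in[0,\infty)^{\mathcal R}$ with
$$\partial w:=\sum_rw(r)(\mathbf 1_{r^+}-\mathbf 1_{r^-})=0.$$
A continuous path $\phi=(\mu,\theta,W)$ is **consistent** if $\theta$ and $W$ are nondecreasing and start at $0$, and if for all $t$
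$$\mu_t\in\Delta,\qquad |\theta_t|=t,\qquad \partial W_t=0,\qquad \mu_t=\mu_0+VW_t.$$

Let $\Phi(q,c)=q\log(q/c)-q+c$, with $\Phi(0,c)=c$ and $\Phi(q,0)=\infty$ for $q>0$. If $\phi$ is consistent and $W$ is absolutely continuous, set
$$J(\phi)=\sum_r\int_0^T\Phi\big(\dot W_t(r),\ \dot\theta_t(r^-)\,a_r(\mu_t)\big)\,dt .$$
Otherwise set $J(\phi)=\infty$.

### 2.4 Accessibility

A **configuration** is a pair $(z,y)\in\bar{\mathbb N}^{\mathcal X}\times\mathcal Y$. Channel $r$ is **enabled** at $(z,y)$ if $y=r^-$ and $z\ge n$ for some $n\in U_r$. Firing it leads to $(z+v_r,r^+)$, where infinite coordinates stay infinite. A **run** is a finite sequence of firings, each of which is enabled when it occurs.

By Dickson's lemma each $U_r$ has finitely many minimal elements. Hence there is $M\ge1$ such that being enabled depends only on $(z\wedge M,y)$. In the basic model with tame rates we can take $M=1$.

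Given a consistent path, call $x\in\mathcal X$ **active** at time $t$ if $\mu_t(x)>0$. Call $y\in\mathcal Y$ active at $t$ if $\theta(y)$ is not constant on any neighbourhood of $t$.

**Definition.** The path is **accessible from $(z,y_0)$** if the following holds. Take any $L\in\mathbb N$, any times $t_1<\dots<t_k$, and any states $\chi_i\in\mathcal X\sqcup\mathcal Y$ with $\chi_i$ active at $t_i$. Then some run from $(z,y_0)$ passes through configurations $c_1,\dots,c_k$ in this order, with repetitions allowed, such that

- $c_i$ has at least $L$ particles at $\chi_i$, if $\chi_i\in\mathcal X$;
- $c_i$ has environment $\chi_i$, if $\chi_i\in\mathcal Y$.

For example, consider the basic model with $z\equiv\infty$, and the graph of edges with $\gamma_{y,y'}\not\equiv0$. A path is accessible exactly when each active environment state can be reached in this graph from $y_0$ and from every environment state that was active earlier.

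### 2.5 Results

For $\nu\in\Delta$ and $\beta\in\{0,\dots,d\}^{\mathcal X}$, let $z(\nu,\beta)$ equal $\infty$ on $\operatorname{supp}\nu$ and $\beta$ elsewhere.

**Theorem 1.** *Consider the basic model with all $\lambda_{x,x'}(\cdot,y)$ and $\gamma_{y,y'}$ tame. Put $\beta_N=(N\mu_N(0))\wedge d$. Suppose that $(\mu_N(0),\beta_N,Y_N(0))$ satisfies an LDP with rate function $\mathcal I_0$. Then $Z_N$ satisfies the LDP with rate function*
$$\mathcal I(\phi)=J(\phi)+\min\big\{\mathcal I_0(\mu_0,\beta,y):\ \phi\text{ is accessible from }(z(\mu_0,\beta),y)\big\},$$
*where $\min\emptyset=\infty$.*

The hypothesis on the initial condition holds, in particular, whenever the triple is deterministic and converges.

Call an environment edge **firm** if $\gamma_{y,y'}>0$ on all of $\Delta$. Call a particle edge firm if $\lambda_{x,x'}(\cdot,y)>0$ on all of $\Delta$ for at least one $y$.

**Corollary 2.** *Consider the basic model with tame rates. Suppose that the firm environment edges form an irreducible graph on $\mathcal Y$. Suppose also that whenever $\lambda_{x,x'}\not\equiv0$, there is a path of firm edges from $x$ to $x'$. If $\mu_N(0)$ satisfies an LDP with rate function $\mathcal I_0$, then $Z_N$ satisfies the LDP with rate function $\mathcal I_0(\mu_0)+J(\phi)$.*

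**Theorem 3.** *Let a network satisfy (H1)–(H3) and start at $(n_N,y_0)$, where $n_N/N\to\nu$. Suppose that for each $x$, either $n_N(x)$ is eventually constant or $n_N(x)/\log N\to\infty$. Let $z=\lim n_N\in\bar{\mathbb N}^{\mathcal X}$. Then $Z_N$ satisfies the LDP. Its rate function equals $J$ on paths with $\mu_0=\nu$ that are accessible from $(z,y_0)$, and equals $\infty$ elsewhere.*

The last theorem uses an alternative to (H3), for some $\delta\in(0,1]$.

- **(H3′)** Each $a_r$ is Hölder continuous and $\max_{\Delta_N}|a_r^N-a_r|=O(N^{-\delta})$. For large $N$, all nonzero values of $a_r^N$ are at least $N^{-C}$.

**Theorem 4.** *Let the process start at $(n_N,y_0)$, where $|n_N/N-\nu|=O(N^{-\delta})$.*

*(i) Assume (H1), (H2) and (H3′). If each $n_N(x)$ is eventually constant or eventually at least $N^\delta$, then the conclusion of Theorem 3 holds.*

*(ii) In the basic model, assume (A1) and (B1), and let the rates on the edges be arbitrary nonnegative Hölder functions. Add $N^{-c}$ to each of them, for some $c>0$. Then $Z_N$ satisfies the LDP with rate function $J$ on $\{\mu_0=\nu\}$ and $\infty$ elsewhere.*

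In each of these results we may drop $W_N$. As shown in Section 6, $(\mu_N,\theta_N)$ then satisfies the same LDP with $J$ replaced by
$$J_0(\mu,\theta)=\int_0^T\sup_{\psi\in\mathbb R^{\mathcal X},\,g\in\mathbb R^{\mathcal Y}}\Big\{\langle\psi,\dot\mu_t\rangle-\sum_r\dot\theta_t(r^-)a_r(\mu_t)\big(\mathrm e^{\langle\psi,v_r\rangle+g(r^+)-g(r^-)}-1\big)\Big\}dt . \tag{2.2}$$
Here $\mu$ is absolutely continuous with values in $\Delta$, and $\theta$ is nondecreasing with $|\theta_t|=t$. Otherwise $J_0=\infty$.

In the basic model the supremum splits into one over $\psi$ and one over $g$, and (2.2) is the functional of [1]. So Corollary 2 contains the main theorem of [1]. It also covers the retrial queue as modelled in the appendix of [1]. The version of that queue in which a successful retrial changes the orbit and the server at the same instant falls under Theorem 3.

## 3. Local estimates and the upper bound

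We assume (H1) and (H2) from now on. All arguments also apply along subsequences of $N$.

**Lemma 3.1.** Suppose that for every continuous $\phi$,
$$\lim_{\eta\downarrow0}\limsup_N\frac1N\log P(\|Z_N-\phi\|<\eta)=\lim_{\eta\downarrow0}\liminf_N\frac1N\log P(\|Z_N-\phi\|<\eta)=-\mathcal I(\phi).$$
Then $Z_N$ satisfies the LDP with rate function $\mathcal I$, extended by $\infty$ to discontinuous paths.

*Proof.* Let $\bar Z_N$ be the polygonal interpolation of $Z_N$ on the grid of mesh $T/N$. The total jump rate is $O(N)$. So the numbers of jumps in the grid intervals are dominated by independent Poisson variables $\Pi_1,\dots,\Pi_N$ with a fixed mean. Thus
$$\|Z_N-\bar Z_N\|\le C(1+\max_k\Pi_k)/N,$$
and the two processes are exponentially equivalent.

On the $k$th interval the speed of $\bar Z_N$ is at most $C(1+\Pi_k)$. Also $E\exp(\frac12\Pi_1\log(1+\Pi_1))<\infty$. By Markov's inequality,
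$$\lim_{L\to\infty}\limsup_N\frac1N\log P\Big(\int_0^T|\dot{\bar Z}_N|\log(1+|\dot{\bar Z}_N|)\,dt>L\Big)=-\infty.$$
By the Arzelà–Ascoli theorem, $\bar Z_N$ is therefore exponentially tight in the space of continuous paths.

Matching local estimates give a weak LDP for $\bar Z_N$. Exponential tightness upgrades it to a full LDP with a good rate function, and exponential equivalence transfers it to $Z_N$ [14, Theorem 4.1.11, Lemma 1.2.18, Theorem 4.2.13]. ∎

**Lemma 3.2.** For every continuous $\phi$,
$$\lim_{\eta\downarrow0}\limsup_N\frac1N\log\max_{n,y}P_{n,y}(\|Z_N-\phi\|<\eta)\le-J(\phi).$$

*Proof.* The process $Z_N$ satisfies the consistency relations up to $O(1/N)$. So if $\phi$ is not consistent, the probability vanishes for small $\eta$ and large $N$.

Let $\phi$ be consistent. For continuous $h:[0,T]\to\mathbb R^{\mathcal R}$, put
$$\Gamma_h(\phi)=\sum_r\Big(\int_0^T h_t(r)\,dW_t(r)-\int_0^T(\mathrm e^{h_t(r)}-1)\,a_r(\mu_t)\,d\theta_t(r^-)\Big).$$
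Define $\Gamma_h^N$ in the same way with $a_r^N$. The exponential martingale of the counting processes gives $E_{n,y}\exp(N\Gamma_h^N(Z_N))=1$.

If trajectories $Z_N$ converge uniformly to $\phi$, then the measures $dW_N$ and $d\theta_N$ converge weakly, and $a_r^N(\mu_N)\to a_r(\mu)$ uniformly. Hence $\Gamma_h^N(Z_N)\to\Gamma_h(\phi)$. By Markov's inequality, the limit in the statement is at most $-\Gamma_h(\phi)$.

Finally, use the variational formula for relative entropy. For finite measures $\varrho,\varsigma$ on $[0,T]$,
$$\sup_{h\in C[0,T]}\Big(\int h\,d\varrho-\int(\mathrm e^h-1)\,d\varsigma\Big)$$
equals $\int\Phi(d\varrho/d\varsigma,1)\,d\varsigma$ if $\varrho\ll\varsigma$, and $\infty$ otherwise. This gives $\sup_h\Gamma_h(\phi)=J(\phi)$. ∎

Call a trajectory *possible* if its firings form a run.

**Lemma 3.3.** Let a continuous path $\phi$ be the uniform limit of possible trajectories started at $(n_N,y_0)$, along some sequence $N\to\infty$.

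(a) If $n_N\le z$ for all large $N$, then $\phi$ is accessible from $(z,y_0)$.

(b) In the basic model with tame rates, if $n_N\wedge d=\beta$, then $\phi$ is accessible from $(z(\mu_0,\beta),y_0)$.

*Proof.* Take $L$, $t_i$ and $\chi_i$ as in the definition, and choose disjoint intervals that are neighbourhoods of the $t_i$. Let $N$ be large. If $\chi_i\in\mathcal Y$, the trajectory visits $\chi_i$ during the $i$th interval. If $\chi_i\in\mathcal X$, it has at least $cN$ particles at $\chi_i$ at time $t_i$, for some fixed $c>0$.

(a) By (H2), the same firings form a run from $(z,y_0)$, with at least as many particles everywhere.

(b) Label the particles. Call a particle *spare* if it starts at some $x\notin\operatorname{supp}\mu_0$ with $\beta(x)=d$. There are $o(N)$ spare particles, so the other particles alone meet the requirement of having $L$ particles at $\chi_i$.

For each state $x$ that is ever occupied by a spare particle, select a spare particle that is the first to occupy it. Introduce a clone that copies this particle until it first reaches $x$, and then stays at $x$ forever. Now delete all spare particles. There are at most $d$ clones, so $z(\mu_0,\beta)$ contains enough particles to supply them. Any unused particles stay idle.

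Initially, and after each original step, every state visited so far by a spare particle holds a clone that has stopped there. So the new configuration occupies every state that the old one occupies. Since $M=1$, steps of the environment and of non-spare particles remain enabled.

A step $x\to x'$ of a spare particle is replaced by the steps of the clones that are following it, if there are any. These steps are enabled too, because the clone that has stopped at $x$ keeps $x$ occupied. This gives the required run. ∎

## 4. The coverability graph

We first recall the Karp–Miller construction [10] in the form we need.

**Lemma 4.1.** For each $(z,y_0)$ there is a finite rooted directed multigraph $\mathcal G$ with the following properties. Each vertex $p$ is reachable from the root and is labelled by a configuration $(z_p,y_p)$. The root has label $(z,y_0)$. The edges leaving $p$ correspond bijectively to the channels enabled at its label.

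If the edge for $r$ leads from $p$ to $p'$, then $y_{p'}=r^+$ and one of the following holds.

1. $z_{p'}=z_p+v_r$.
2. $z_{p'}$ is obtained from $z_p+v_r$ by replacing a nonempty set $F$ of finite coordinates with $\infty$. Moreover, there is a run from $(z_p+v_r,r^+)$ that ends in environment $r^+$, with total displacement at least $1$ on $F$ and $0$ on the other finite coordinates.

In case 2 we call the edge **accelerating** and the run its **pump**.

*Proof.* We grow a tree from the root. Given a vertex $p$ and a channel $r$ enabled there, put $z'=z_p+v_r$. Among $p$ and its ancestors, look for a vertex $p''$ with label $(z'',r^+)$, where $z''\le z'$ and $z''$ has the same infinite coordinates as $z'$.

If there is none, create a child labelled $(z',r^+)$. Otherwise choose one. If $z''=z'$, draw the edge back to $p''$. If $z''\ne z'$, create a child as in case 2 with $F=\{x:z''(x)<z'(x)\}$.

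In the last situation, the tree path from $p''$ to $p$ has no accelerating edge. Followed by $r$, it is a run from $(z'',r^+)$ to $(z',r^+)$. Since $z'\ge z''$, it is also a run from $(z',r^+)$. We take it as the pump.

On an infinite branch, the set of infinite coordinates would eventually be constant. From then on, no label could dominate an earlier label of that tail with the same environment. This contradicts Dickson's lemma. By König's lemma the tree is finite. ∎

Let $\Omega(p)$ be the set of infinite coordinates of $z_p$. It can only grow along edges. So it is constant on each strongly connected component, and no component contains an accelerating edge.

Say that $p$ **offers** the states in $\Omega(p)$ and the environment states of all vertices in its component.

**Lemma 4.2.** Let $\phi$ be accessible from $(z,y_0)$. Then there are times $0=s_0<\dots<s_K=T$ and vertices $p_1,\dots,p_K$, each reachable from the previous one, such that $p_i$ offers every state that is active at some time in $(s_{i-1},s_i)$.

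*Proof.* Let $K$ be the number of vertices of $\mathcal G$. A *schedule* consists of times $0=s_0\le\dots\le s_K=T$ and vertices $p_1,\dots,p_K$, each equal to or reachable from the previous one. It *serves* a pair $(t,\chi)$ if, for some $i$, we have $t\in[s_{i-1},s_i]$ and $p_i$ offers $\chi$. Schedules form a compact set, and serving is a closed condition in both the schedule and $t$.

Every run from $(z,y_0)$ determines a walk in $\mathcal G$. By induction, each configuration of the run agrees with the corresponding label in its environment and in all finite coordinates of the label.

Take finitely many active pairs $(t_i,\chi_i)$ with distinct times. Apply accessibility with $L$ larger than every finite entry of a label. The resulting walk passes, in order, through vertices that offer the $\chi_i$. It meets at most $K$ components and never returns to one that it has left. Hence some schedule serves all these pairs.

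The set of times at which a given state is active has no isolated points. So these sets have pairwise disjoint countable dense subsets. By compactness, one schedule serves all the corresponding pairs. By closedness it serves every active pair. Now delete the stages of length zero. ∎

## 5. The lower bound

**Proposition 5.1.** Let $n_N/N\to\nu$, and assume one of the following.

(a) (H3) holds. In this case put $b=\lceil\log N\rceil$.

(b) (H3′) holds and $|n_N/N-\nu|=O(N^{-\delta})$. In this case put $b=\lceil N^{\delta/3}\rceil$.

Let $z\in\bar{\mathbb N}^{\mathcal X}$ be infinite on $\operatorname{supp}\nu$. Suppose that $n_N(x)/b\to\infty$ where $z(x)=\infty$, and that eventually $n_N(x)\ge z(x)$ elsewhere. If $\mu_0=\nu$ and $\phi$ is accessible from $(z,y_0)$, then for every $\eta>0$,
$$\liminf_N\frac1N\log P_{n_N,y_0}(\|Z_N-\phi\|<\eta)\ge-J(\phi).$$

We will construct a family of trajectories near $\phi$ and add up their probabilities. Pumps first create reserves of order $b$. In the states that $\mu$ will occupy, geometric growth raises these reserves to order $N/b$. We then follow $\phi$ in $O(b)$ blocks. Only these blocks contribute at order $N$ to the logarithm of the probability.

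*Proof.* We may assume that $J(\phi)<\infty$. Write $q=\dot W$ and $m=\dot\theta$, and put
$$R=N/b,\qquad \varepsilon=\big(|n_N/N-\nu|+1/b\big)^{1/2}.$$
All statements below are for large $N$. Note that $\varepsilon\to0$ and $b\le R\le\varepsilon^2N$.

The construction uses positive integers $A_e$ and $B_i$, independent of $N$, which are chosen in Step 3. Constants denoted by $C$ do not depend on them. Constants in $O(\cdot)$ may.

Every circulation $w$ is a nonnegative combination of simple directed cycles, including loops. Rounding down the coefficients gives an integer circulation $[w]$ with $0\le w-[w]\le C$.

### Step 1. Stages

Take $s_i$ and $p_i$ from Lemma 4.2. Put
$$S_i=\bigcup_{t\le s_i}\operatorname{supp}\mu_t,\qquad D_0=S_0,\qquad D_i=S_i\setminus S_{i-1},\qquad \mathcal R_i=\{r:W_{s_i}(r)>W_{s_{i-1}}(r)\}.$$
For $i\ge1$ we have $S_i\subset\Omega(p_i)$, because $\mu$ is continuous and $\Omega$ grows along edges.

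Let $r\in\mathcal R_i$. Since $J(\phi)<\infty$, there is $t\in(s_{i-1},s_i)$ with $m_t(r^-)a_r(\mu_t)>0$. Put $\xi^{i,r}=\mu_t$. Approximating this point by lattice points with the same support, we see from (H1) and (H2) that $U_r$ contains a vector supported in $S_i$.

In particular, $v_r\ge0$ off $S_i$ for every $r\in\mathcal R_i$. Since $V(W_{s_i}-W_{s_{i-1}})$ vanishes off $S_i$, in fact $v_r=0$ there. Thus, for $r\in\mathcal R_i$,
$$p_i\text{ offers }r^-,\qquad v_r=0\text{ off }S_i,\qquad \{n\in\mathbb N^{\mathcal X}:n\ge M\text{ on }S_i\}\subset U_r. \tag{5.1}$$

The circulation $\bar w_i=\int_{s_{i-1}}^{s_i}(W_t-W_{s_{i-1}})\,dt$ is supported in $\mathcal R_i$. For $x\in D_i$,
$$(V\bar w_i)(x)=\int_{s_{i-1}}^{s_i}\mu_t(x)\,dt>0.$$
Rounding a large multiple of $\bar w_i$ gives an integer circulation $\hat k_i$, supported in $\mathcal R_i$, with $V\hat k_i\ge1$ on $D_i$. Fix an integer $\Lambda\ge1$ with $\Lambda\ge\sum_r\hat k_i(r)|v_r|$ for all $i$.

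### Step 2. Sequences of firings

For each $i$ fix a **tour**: a closed walk from $p_i$, possibly empty, that visits every vertex of its component.

Let $k$ be an integer circulation supported in $\mathcal R_i$. Form the multigraph on $\mathcal Y$ with $k(r)$ edges from $r^-$ to $r^+$, and discard its isolated vertices. Each connected component is Eulerian, and by (5.1) the tour passes through its vertices. For each component, fix a place in the tour where the environment lies in that component, and insert there an Euler circuit of the component. We call the result a **round with content $k$**.

Stage $i$ consists of growth rounds followed by bulk rounds.

*Growth rounds.* There are none if $D_i=\emptyset$. Otherwise put
$$\sigma_0=0,\qquad \tau_j=1+\lfloor\sigma_{j-1}/(2\Lambda)\rfloor,\qquad \sigma_j=\sigma_{j-1}+\tau_j.$$
The $j$th growth round has content $\tau_j\hat k_i$. We stop at the first $j$ with $\sigma_j\ge B_iR$. Since $\sigma_j\ge(1+\frac1{2\Lambda})\sigma_{j-1}$, there are at most $C\log N$ such rounds. In all of them $\tau_j\le\sigma_j\le2B_iR$.

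*Bulk rounds.* Cut $[s_{i-1},s_i]$ into at most $Cb$ intervals $I$ on which the increments satisfy $|\theta_I|+|W_I|\le1/b$. For each $I$, in order, perform a round with content
$$k_I=[(1-\varepsilon)NW_I].$$

To assemble the whole sequence, fix a walk from the root through $p_1,\dots,p_K$. Immediately after its $e$th accelerating edge, insert $A_eb$ copies of the pump of that edge. At $p_i$, after any such pumps, insert stage $i$.

We fix the Euler circuits in the growth rounds and let those in the bulk rounds vary. This defines a family of words in the alphabet $\mathcal R$, all of the same length.

Steps in Euler circuits are called *growth steps* or *bulk steps*, according to the round. The remaining steps belong to the walk, the pumps and the tours, and are called *auxiliary*. There are $O(b)$ auxiliary steps and $O(R)$ growth steps.

### Step 3. Every word is a run from $(n_N,y_0)$

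Let $\tilde z$ be $z$ with each infinite entry replaced by $A_0b$, so that $n_N\ge\tilde z$. At any point of a word, write the vector of particle numbers as
$$n=u+\rho,\qquad u=\tilde z+\text{the displacement of the auxiliary steps so far}.$$

*The vector $u$.* Let $F_0$ be the set of infinite coordinates of $z$. Let $F_e$ be the set that becomes infinite at the $e$th accelerating edge.

Without the pumps, the auxiliary steps form a walk in $\mathcal G$ of length at most $Cb$. Compare $u$ with the current label of this walk or, during a pump, with the current configuration of the run that defines the pump. By the displacement property of pumps, $u$ is at least the comparison value in each coordinate where that value is finite.

Any other coordinate lies in $F_0$, or in some $F_e$ whose pumping is complete. There
$$u\ge A_eb-Cb\Big(1+\sum_{e'>e}A_{e'}\Big).$$
Choose the $A_e$ in decreasing order of $e$ so that the right side is at least $b$. Since $b\ge M$, the auxiliary steps alone form a run from $(\tilde z,y_0)$. Moreover,
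$$u\ge b\text{ on }S_i\text{ from the beginning of stage }i\text{ onwards}. \tag{5.2}$$

*The vector $\rho$.* Attach a *nominal time* $t$ to each point of the word. In the bulk round for $I$, it may be any $t\in I$. Elsewhere it is the right endpoint of the last completed bulk interval, or $0$ if there is none. The displacement of the bulk steps so far is within $CR$ of $(1-\varepsilon)N(\mu_t-\nu)$.

By (5.1), $\rho(x)=n_N(x)-\tilde z(x)\ge0$ until a stage $i$ with $x\in S_i$ begins. If $x\in D_i$, then during the $j$th growth round of stage $i$,
$$\rho(x)\ge\sigma_{j-1}-\Lambda\tau_j\ge\tfrac12\sigma_{j-1}-\Lambda\ge\tau_j-1-\Lambda. \tag{5.3}$$
At all points after these growth rounds,
$$\rho(x)\ge B_iR-2\Lambda R\sum_{i'>i}B_{i'}-CR+(1-\varepsilon)N\mu_t(x).$$
Choose the $B_i$ in decreasing order of $i$ so that this implies
$$\rho(x)\ge(1-\varepsilon)N\mu_t(x)+2R\sum_{i'>i}B_{i'}\qquad(x\in D_i). \tag{5.4}$$

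For $i=0$, inequality (5.4) holds throughout the word. Indeed, for $x\in D_0$,
$$\rho(x)-(1-\varepsilon)N\mu_t(x)\ge n_N(x)-(1-\varepsilon)N\nu(x)-O(R)\ge N\big(\varepsilon\nu(x)-O(\varepsilon^2)\big).$$
This exceeds any fixed multiple of $R$, because $\nu(x)>0$.

*Conclusion.* By (5.2)–(5.4), we have $n\ge u\wedge M$ everywhere, and $n\ge M$ on $S_i$ during stage $i$. Euler circuits return the environment to where it was. So all auxiliary steps are enabled, and by (5.1) so are all growth and bulk steps. The same inequalities give
$$n\ge\tau_j\text{ on }S_i\qquad\text{in the }j\text{th growth round of stage }i, \tag{5.5}$$
$$n/N\ge(1-\varepsilon)\mu_t\qquad\text{in the bulk round for }I,\text{ for all }t\in I. \tag{5.6}$$

### Step 4. Waiting times

Put $k_I(y)=\sum_{r:\,r^-=y}k_I(r)$. We constrain the waiting times that precede the steps as follows.

- Before an auxiliary or growth step, the waiting time lies in $[0,1/N]$.
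- If $k_I(y)>0$, the waiting times before the $k_I(y)$ bulk steps of round $I$ with $r^-=y$ have their sum in $[\theta_I(y),\theta_I(y)+1/N]$.
- If $k_I(y)=0<\theta_I(y)$, then $y$ is offered, so the tour of round $I$ visits $y$. At one fixed such visit we insert an additional pause of length $\theta_I(y)$.

The total duration $T'$ lies in $[T,T+o(1)]$. Let $\mathcal E_N$ be the event that the process follows one of these timed words.

On $\mathcal E_N$, at a point with nominal time $t$, the value of $Z_N$ is $\phi_t+o(1)$. The actual time is $|\theta_N|=t+o(1)$. Both errors are uniform. Hence $\|Z_N-\phi\|\to0$ uniformly on $\mathcal E_N$, and it suffices to bound $P(\mathcal E_N)$ from below.

This probability is the sum over words, and the integral over waiting times, of
$$\prod_{\text{steps}}Na_r^N(n/N)\ \cdot\ \exp\Big(-N\sum_r\int_0^{T'}a_r^N(\mu_N)\,d\theta_N(r^-)\Big). \tag{5.7}$$
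Here $n$ is the state just before the step. As in Lemma 3.2, the exponent equals
$$-N\sum_r\int_0^Tm_t(r^-)a_r(\mu_t)\,dt+o(N), \tag{5.8}$$
uniformly on $\mathcal E_N$.

### Step 5. Auxiliary and growth steps

After integration over its waiting time, each auxiliary or growth step contributes a factor $a_r^N\ge\exp(-\ell(a_r^N))$.

In case (b), the sum of $\ell(a_r^N)$ over these steps is $O(R\log N)=o(N)$.

In case (a), the auxiliary steps contribute $O(bN^\alpha)=o(N)$ to this sum. For a growth step, (5.5) gives $n/N\ge(\tau_j/N)\xi^{i,r}$. So (H3) gives $\ell(a_r^N)\le C(N/\tau_j)^\alpha$. Since $\sigma_j$ grows geometrically, the growth steps of one stage contribute at most
$$C\sum_j\tau_j(N/\tau_j)^\alpha\le CN^\alpha\sum_j\sigma_j^{1-\alpha}=O(N^\alpha R^{1-\alpha})=o(N).$$

In both cases the total factor is at least $\mathrm e^{-o(N)}$.

### Step 6. Bulk steps

Define
$$f_r^N(t)=\min\Big(\{a_r(\mu_t)\}\cup\{a_r^N(\zeta):\ \zeta\in\Delta_N,\ N\zeta\in U_r,\ \zeta\ge(1-\varepsilon)\mu_t\}\Big).$$
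Every $\zeta$ in this formula satisfies $|\zeta-\mu_t|\le2\varepsilon$. So $f_r^N(t)\to a_r(\mu_t)$. We claim that
$$\ell(f_r^N(t))\le C\,\ell(a_r(\mu_t)). \tag{5.9}$$

In case (a), this is (H3) with $s=1/2$. In case (b), there is $\delta'>0$ such that $|a_r^N(\zeta)-a_r(\mu_t)|\le N^{-\delta'}$ for all these $\zeta$. If $a_r(\mu_t)\ge2N^{-\delta'}$, then $a_r^N(\zeta)\ge a_r(\mu_t)/2$. Otherwise $\ell(a_r(\mu_t))\ge\delta'\log N$, while $\ell(a_r^N(\zeta))\le C\log N$. This proves (5.9).

By (5.6), every bulk step of type $r$ in round $I$ has
$$a_r^N\ge a_{I,r}:=\sup_{t\in I}f_r^N(t).$$

We now count words. By the BEST theorem [12], a connected directed multigraph whose in- and out-degrees both equal $k(y)\ge1$ has at least $\prod_y(k(y)-1)!$ Euler circuits from a given vertex, when edges are distinguishable. So round $I$ can be chosen in at least
$$\frac{\prod_{y:\,k_I(y)>0}(k_I(y)-1)!}{\prod_rk_I(r)!}$$
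ways.

For $k\ge1$ and $0\le\vartheta\le1$, the set of $k$ nonnegative waiting times with sum in $[\vartheta,\vartheta+1/N]$ has volume
$$\frac{(\vartheta+1/N)^k-\vartheta^k}{k!}\ge\frac{\vartheta^k}{N(k-1)!}.$$
After summing over circuits and integrating over waiting times, the bulk steps of round $I$ therefore contribute at least
$$N^{-|\mathcal Y|}\prod_r\frac{\big(N\theta_I(r^-)\,a_{I,r}\big)^{k_I(r)}}{k_I(r)!}. \tag{5.10}$$

### Step 7. Passage to the limit

Fix $r$, and abbreviate $q=q_t(r)$, $m=m_t(r^-)$, $a=a_r(\mu_t)$ and $f^N=f_r^N(t)$.

Since $J(\phi)<\infty$, the sum $q\log(q/m)+q\log(1/a)$ is integrable. Its two terms are bounded below by $-1$ and $-Cq$, so each is integrable. Thus $\log(q/m)$ and $\ell(a)$ belong to $L^1(q\,dt)$.

Put $w_I=W_I(r)$ and $\kappa_I=k_I(r)/N\le w_I$. Let $c_N=\kappa_I/w_I$ on $I$, with $c_N=0$ if $w_I=0$. Then $0\le c_N\le1$ and
$$\int_0^T(1-c_N)\,q\,dt=\sum_I(w_I-\kappa_I)=O(\varepsilon+b/N)\to0 .$$
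So $c_N\to1$ in measure with respect to $q\,dt$.

When $\kappa_I>0$, the log-sum inequality gives
$$\kappa_I\log\frac{\kappa_I}{\theta_I(r^-)}\le\kappa_I\log\frac{w_I}{\theta_I(r^-)}\le\int_Ic_N\,q\log\frac qm\,dt.$$
We also have $\log k!\le k\log k-k+1+\log k$ for $k\geq 1$, and $b\log N=o(N)$. Hence
$$\frac1N\sum_I\log\frac{(N\theta_I(r^-)a_{I,r})^{k_I(r)}}{k_I(r)!}\ge-\int_0^Tc_N\,q\Big(\log\frac qm-\log f^N-1\Big)dt-o(1).$$
By (5.9) and dominated convergence with respect to $q\,dt$, the right side tends to
$$-\int_0^T\Big(q\log\frac q{ma}-q\Big)dt.$$

The factors $N^{-|\mathcal Y|}$ in (5.10) contribute $\mathrm e^{-o(N)}$ in total. Summing over $r$, and using (5.7), (5.8) and Step 5, we obtain
$$\liminf_N\frac1N\log P(\mathcal E_N)\ge-J(\phi).\qquad∎$$

## 6. Proofs of the main results

**Theorem 3 and Theorem 4(i).** We check the local estimates of Lemma 3.1. If $\mu_0\ne\nu$, the probability of a small ball around $\phi$ is eventually zero. By Lemma 3.3(a), the same is true if $\phi$ is not accessible from $(z,y_0)$. For all other $\phi$, Lemma 3.2 and Proposition 5.1 give matching bounds. ∎

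**Theorem 4(ii).** Decrease $\delta$ so that $\delta\le c$. Then (H1), (H2) and (H3′) hold. Let $z$ be infinite on $\operatorname{supp}\nu$ and zero elsewhere. By (A1) and (B1), every consistent path is accessible from $(z,y_0)$. Apply Lemmas 3.1 and 3.2 and Proposition 5.1(b). ∎

**Theorem 1.** Fix a continuous $\phi$ with $\mu_0\in\Delta$, and fix $(\beta,y)$. Let $J^{\beta,y}$ equal $J(\phi)$ if $\phi$ is accessible from $(z(\mu_0,\beta),y)$, and $\infty$ otherwise. Lemmas 3.2 and 3.3(b) give
$$\lim_{\eta\downarrow0}\limsup_N\frac1N\log\sup_{n\wedge d=\beta}P_{n,y}(\|Z_N-\phi\|<\eta)\le-J^{\beta,y}.$$
For every $\eta>0$ we also have
$$\lim_{\eta'\downarrow0}\liminf_N\frac1N\log\inf_{\substack{n\wedge d=\beta\\|n/N-\mu_0|<\eta'}}P_{n,y}(\|Z_N-\phi\|<\eta)\ge-J^{\beta,y}.$$
Otherwise a diagonal subsequence of initial states would contradict Proposition 5.1(a) with $z=z(\mu_0,\beta)$.

Now condition on the initial state, apply its LDP to small balls around $(\mu_0,\beta,y)$, and sum over the finitely many pairs $(\beta,y)$. This gives the local estimates of Lemma 3.1 with rate
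$$\min_{\beta,y}\big(\mathcal I_0(\mu_0,\beta,y)+J^{\beta,y}\big).\qquad∎$$

**Corollary 2.** Let $J(\phi)<\infty$, and let $S$ be the set of states reachable from $\operatorname{supp}\mu_0$ along firm edges. Every channel that moves a particle out of $S$ has rate identically zero, so it carries no flux. Hence $\mu_t$ is supported in $S$ for all $t$.

From any configuration that is infinite on $\operatorname{supp}\mu_0$, firm edges allow us to move the environment to any state. They also allow us to bring any number of particles to any state of $S$. So $\phi$ is accessible from every $(z(\mu_0,\beta),y)$.

The triple $(\mu_N(0),\beta_N,Y_N(0))$ takes values in a compact metric space. So every subsequence has a further subsequence along which it satisfies an LDP [14, Lemma 4.1.23]. By contraction, the minimum of its rate function over $(\beta,y)$ is $\mathcal I_0$. Along this subsequence, Theorem 1 gives the rate function $\mathcal I_0(\mu_0)+J(\phi)$. This function does not depend on the subsequence, so the whole sequence satisfies the LDP. ∎

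**Formula (2.2).** Accessibility involves only $(\mu,\theta)$. By the contraction principle, it suffices to show that $\inf_WJ=J_0$.

Put $c_t(r)=\dot\theta_t(r^-)a_r(\mu_t)$. The function $H_t(q)=\sum_r\Phi(q(r),c_t(r))$ on $[0,\infty)^{\mathcal R}$ is convex and has compact level sets. Its convex conjugate is $h\mapsto\sum_rc_t(r)(\mathrm e^{h(r)}-1)$. The function
$$(u,u')\mapsto\min\{H_t(q):\ Vq=u,\ \partial q=u'\}$$
is therefore proper, convex and lower semicontinuous, so it equals its biconjugate. At $(\dot\mu_t,0)$ the biconjugate is the integrand of (2.2). This proves $J\ge J_0$.

If $J_0<\infty$, the minimiser $q_t$ exists for almost every $t$, and it is unique by strict convexity. It is measurable because its graph is Borel, and it is integrable because $H_t$ grows superlinearly, uniformly in $t$. Then $W_t=\int_0^tq_s\,ds$ gives $J=J_0$. ∎

## 7. Sharpness

Each example below has an open set $G$ of paths and a closed set $G'\subset G$ with
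$$\liminf_N\frac1N\log P(Z_N\in G)<\limsup_N\frac1N\log P(Z_N\in G').$$
This excludes an LDP with any rate function.

**Example 1: an LDP for $\mu_N(0)$ alone does not suffice in Theorem 1.** This effect was observed in [8]. Take a trivial environment and $\mathcal X=\{1,2\}$, with $\lambda_{2,1}(\xi)=\xi(1)$ and $\lambda_{1,2}=0$. Let
$$G=\{\mu_T(1)>1/8\},\qquad G'=\{\mu_T(1)\ge1/6\}.$$
If no particle starts in state 1, then $G$ has probability zero. If one particle starts there, the path $\mu_t(1)=t/(4T)$ is accessible and has finite action. So $G'$ has probability at least $\mathrm e^{-CN}$. Alternating between these two initial conditions destroys the LDP.

**Example 2: the exponent $\alpha=1$ cannot be allowed.** Let $\mathcal X=\{1,2\}$, with no particle jumps. Let $\mathcal Y=\{0,1\}$ and $Y_N(0)=0$, and take
$$\gamma_{0,1}(\xi)=\mathrm e^{-1/\xi(1)},\qquad\gamma_{1,0}=0.$$
These rates are smooth and satisfy (2.1) with $\alpha=1$. Let
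$$G=\{\theta_T(1)>T/2\},\qquad G'=\{\theta_T(1)\ge2T/3\}.$$
With a fixed number $k\ge1$ of particles in state 1, both sets have probability $\mathrm e^{-N/k+o(N)}$. Let $k$ alternate between 2 and 3. The initial triple of Theorem 1 converges, but there is no LDP.

**Example 3: interior zeros can destroy the LDP, even for polynomial rates.** In Example 2, take instead $\gamma_{0,1}(\xi)=(\xi(1)-\frac12)^2$ and $k=\lfloor N/2\rfloor$. Both probabilities are zero for even $N$ and of order $1/N$ for odd $N$. Adding the reverse edge $\gamma_{1,0}=1$ does not help: the probabilities remain zero for even $N$ and are at least $\mathrm e^{-CN}$ for odd $N$. So the perturbation in Theorem 4(ii) cannot be omitted.

**Example 4: the scale $\log N$ in Theorem 3 is optimal.** Take particle states $A,B,F,Q$, environment states $1,2$, and the mass-action channels
$$A+F\to2B\ \text{ in environment 1},\qquad B+F\to2A\ \text{ in environment 2}.$$
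Add channels $Q\to F$ that simultaneously flip the environment. Start with one particle at $A$, with $k_N$ particles at $Q$, and with the rest at $F$. Let
$$G=\{\mu_T(A)>1/8\},\qquad G'=\{\mu_T(A)\ge1/6\}.$$

Between two flips, $n(A)+n(B)$ at most doubles. If $k_N=\lfloor\frac12\log_2N\rfloor$, then $n(A)\le2\sqrt N$ at all times. So $G$ has probability zero for large $N$.

If $k_N=\lfloor(\log N)^2\rfloor$, Theorem 3 applies. Consider the path with $\dot\theta=(\frac12,\frac12)$, with flux $1/(4T)$ in each of the two displayed channels, and with no other flux. It has $\mu_t(A)=\mu_t(B)=t/(4T)$, it is accessible, and it has finite action. So $G'$ has probability at least $\mathrm e^{-CN}$.

Alternating between the two choices of $k_N$ destroys the LDP. Hence the condition $n_N(x)/\log N\to\infty$ cannot be weakened to $\liminf_N n_N(x)/\log N>0$.
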